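\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\cd}{\mathrm{cd}\,}
\newcommand{\rank}{\mathrm{rank}\,}
\newcommand{\ac}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Topological Complexity of Infra-Solvmanifolds and
Orbits of Subgroups in Linear Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
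We determine the topological complexity of all compact nilmanifolds.
If the dimension is $n$ and the centre of the fundamental group has
rank $z$, then the $r$-th sequential complexity equals $rn-z$ for
every $r\geq 2$. More generally, we prove a lower bound of this form
for all compact infra-solvmanifolds, which is attained after passing to
a finite cover. We also show that compact locally symmetric spaces of
non-compact type have the maximal complexity $rn$. The proofs use the
orbits of Zariski closures of subgroups of the fundamental group.
\end{abstract}

\section{Introduction}
Let $M$ be a connected manifold and $r\geq 2$ an integer. A motion
planner on a subset $O\subset M^r$ assigns to every
$(p_1,\dots,p_r)\in O$, in a continuous way, a path $[0,1]\to M$ which
passes through $p_i$ at time $(i-1)/(r-1)$. The $r$-th
\emph{topological complexity} $\TC_r(M)$ is the least $k$ such that
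$M^r$ is covered by $k+1$ open sets which carry motion planners. This
homotopy invariant was introduced by Farber \cite{Farber1} for $r=2$ and
by Rudyak \cite{Rudyak} in general. If $M$ is aspherical, it depends only
on $\Gamma=\pi_1(M)$, and we also write $\TC_r(\Gamma)$. Farber
\cite{Farber2} posed the problem of expressing $\TC_2(\Gamma)$ through
algebraic properties of $\Gamma$. The answer is known, for instance,
for free abelian groups, for torsion-free hyperbolic groups
\cite{Dranishnikov,HL} and for toral relatively hyperbolic groups
\cite{Li}. In this paper we solve the problem for nilpotent groups and
for a large class of polycyclic groups.

For a finitely generated torsion-free nilpotent group $\Gamma$ with
centre $\Z(\Gamma)$, Grant \cite{Grant} proved that
\[
 \TC_2(\Gamma)\leq 2\,\rank\Gamma-\rank\Z(\Gamma).
\]
To our knowledge it has remained open whether equality always holds.
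The general lower bounds need conjugation to be far from trivial. Grant,
Lupton and Oprea \cite{GLO} showed that
$\TC_2(\Gamma)\geq\cd(\Gamma_1\times\Gamma_2)$ for subgroups
$\Gamma_1,\Gamma_2$ whose conjugates intersect trivially. Espinosa Baro,
Farber, Mescher and Oprea \cite{EFMO} showed that
$\TC_r(\Gamma)\geq r\,\cd\Gamma-\kappa$, where $\kappa$ is the largest
cohomological dimension of the centralizer of a non-trivial element.
For the three-dimensional Heisenberg group and $r=2$, both estimates give
$3$, while the upper bound is $5$.

We show that large centralizers cause no loss of complexity, apart from
those of finite index. The reason is found in the algebraic hull of
$\Gamma$, which Baues \cite{Baues} used to prove the smooth rigidity of
infra-solvmanifolds. The hull acts on the universal cover of $M$, and
the Zariski closure of a subgroup of infinite index has only orbits of
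positive codimension. This allows us to push the part of a motion
planner which involves such subgroups into a set of measure zero.

\paragraph{Infra-solvmanifolds}
Let $\Gamma$ be a torsion-free virtually polycyclic group. Its rank
(Hirsch length) is the number of infinite cyclic factors in a
polycyclic series of a subgroup of finite index. These groups are
exactly the fundamental groups of compact infra-solvmanifolds, and the
rank is the dimension of the manifold, see \cite{Baues}. The class
includes all compact nilmanifolds, solvmanifolds and flat manifolds.
One more invariant enters our results.

\begin{definition}
The \emph{FC-centre} $\FC(\Gamma)$ of a group $\Gamma$ is the normal
subgroup formed by the elements whose centralizer has finite index.
\end{definition}

For all groups considered here, $\FC(\Gamma)$ is free abelian of finite
rank (Lemma \ref{fc}). We denote this rank by $z(\Gamma)$. It does not
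change on passing to a subgroup of finite index.

\paragraph{Main results}
Throughout, $r\geq 2$ is arbitrary. Our main result is:

\begin{theorem}\label{main}
Let $M$ be a compact infra-solvmanifold of dimension $n$ with
fundamental group $\Gamma$. Then
\[
 \TC_r(M)\;\geq\; rn-z(\Gamma).
\]
Equality holds if\/ $\FC(\Gamma)$ is central and\/ $\Gamma/\FC(\Gamma)$ is
torsion-free.
\end{theorem}

In particular, Grant's bound is always attained:

\begin{corollary}\label{nil}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group, or
a lattice in a solvable Lie group whose exponential map is bijective.
Then
\[
 \TC_r(\Gamma)=r\,\rank\Gamma-\rank\Z(\Gamma).
\]
\end{corollary}

\begin{corollary}\label{covers}
Let $M$ be a compact infra-solvmanifold of dimension $n$ with
fundamental group $\Gamma$. If $z(\Gamma)=0$, then $\TC_r(M)=rn$. In
general, $M$ has a finite cover all of whose finite covers have
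complexity $rn-z(\Gamma)$, and no finite cover of $M$ has smaller
complexity.
\end{corollary}

The method is not restricted to solvable groups. It also proves:

\begin{theorem}\label{lattices}
Let $H$ be a real linear algebraic group, $K\leq H$ a maximal compact
subgroup and $\Gamma\leq H$ a torsion-free cocompact lattice. Put
$M=\Gamma\backslash H/K$ and $n=\dim M$. Then
$\TC_r(M)\geq rn-z(\Gamma)$.
\end{theorem}

\begin{corollary}\label{symmetric}
Every compact locally symmetric manifold of non-compact type and
dimension $n$ satisfies $\TC_r(M)=rn$.
\end{corollary}

In real rank one, the last corollary is contained in the results on
hyperbolic groups quoted above. In higher rank it appears to be new.

The condition for equality in Theorem \ref{main} cannot be omitted. The
Klein bottle has $n=z(\Gamma)=2$, but $\TC_2=4$ by a theorem of Cohen
and Vandembroucq \cite{CV}. If the condition fails, we obtain only
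$rn-z(\Gamma)\leq\TC_r(M)\leq rn$. In particular, we do not determine
the complexity of flat manifolds other than tori.

\paragraph{Historical remarks}
The algebraic hull goes back to Malcev for nilpotent groups and to
Mostow \cite{Mostow} for polycyclic groups. We use its extension to
virtually polycyclic groups, and the associated affine action, from
\cite{Baues}. Our use of an invariant volume to exclude open orbits is
in the spirit of the work of Goldman and Hirsch \cite{GH} on affine
manifolds.

The description of $\TC_r(\Gamma)$ by equivariant maps into joins is
due to Farber, Grant, Lupton and Oprea \cite{FGLO} and to Farber and
Oprea \cite{FO}. Lower bounds from cohomology classes with twisted
coefficients were developed in \cite{FM,EFMO}. Treating the cells with
non-trivial stabilizer separately is the strategy of
\cite{Dranishnikov,Li,HL}, where malnormality keeps these cells under
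control. Malnormality is not available for nilpotent groups. We replace
it by the orbit relations of \S\ref{relations}, and we deal with the
centre by means of the coefficient module of \S\ref{class}. The upper
bound in Theorem \ref{main} is Grant's argument.

\paragraph{Arrangement of the paper}
In \S 2 we recall the algebraic hull and prove the facts about orbits
which are needed later. In \S 3 we establish a general lower bound and
deduce Theorems \ref{main} and \ref{lattices}. The corollaries and some
examples follow in \S 4. Appendix \ref{app} contains the known facts on
motion planners which we use, with proofs.

\section{Hulls and orbits}
By a real algebraic group we mean the group $H=\bH_\bbR$ of real points
of a linear algebraic group defined over $\bbR$. It is a Lie group with
finitely many components, and $H_0$ denotes its identity component in
the Euclidean topology. The Zariski closure in $H$ of a subgroup
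$\Lambda$ is written $\ac{\Lambda}$. It is again a real algebraic group.

\subsection{The FC-centre}

\begin{lemma}\label{fc}
Let $\Gamma$ be a torsion-free discrete subgroup of a real algebraic
group. Then $\FC(\Gamma)$ is free abelian of finite rank, and its
centralizer has finite index in $\Gamma$.
\end{lemma}
\begin{proof}
Every conjugacy class of $\FC(\Gamma)$ is finite, and a torsion-free
group with this property is abelian \cite[\S 14.5]{Robinson}. So
$\FC(\Gamma)$ is a discrete subgroup of its Zariski closure, which is an
abelian Lie group with finitely many components. Hence it is finitely
generated. Its centralizer is the intersection of the centralizers of
finitely many generators.
\end{proof}

\subsection{Algebraic hulls}
We need the following parts of
\cite[Theorem 1.2, Proposition 2.1, Theorem A.1]{Baues}.

\begin{theorem}[Baues]\label{hull}
Let $\Gamma$ be a torsion-free virtually polycyclic group of rank $n$.
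There exists a linear algebraic group $\bH$ over $\bbQ$ with solvable
identity component, containing $\Gamma$ as a Zariski-dense subgroup of
$\bH_\bbQ$, such that the following hold for $H=\bH_\bbR$.
\begin{itemize}
\item[i)] $\Gamma\cap\bH_\bbZ$ has finite index in $\Gamma$.
\item[ii)] The unipotent radical $U$ of $H$ has dimension $n$ and
contains all unipotent elements of $H$.
\item[iii)] If $T$ is maximal among the Zariski-closed subgroups of $H$
which consist of semisimple elements, then $H=U\rtimes T$. All such $T$
are conjugate.
\item[iv)] $\Gamma$ acts freely and properly discontinuously on
$X=H/T\cong\bbR^n$, and the quotient $M_\Gamma$ is compact.
\end{itemize}
\end{theorem}

The group $H$ is the real algebraic hull of $\Gamma$. Under the
identification $X=U$, the group $U$ acts by left translations and $T$
acts by conjugation. We also use that the unipotent radical of the
Zariski closure of a virtually polycyclic linear group $\Lambda$ has
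dimension at most $\rank\Lambda$, see \cite[Lemma 4.36]{Raghunathan}.

\begin{proposition}\label{noopen}
In the situation of Theorem \ref{hull}, let $\Lambda\leq\Gamma$ be a
subgroup of infinite index. Then every orbit of $\ac{\Lambda}$ on $X$
has dimension less than $n$.
\end{proposition}
\begin{proof}
The dimensions of the orbits do not change if $\Lambda$ is replaced by
a subgroup of finite index. So we may assume that
$\Lambda\leq\bH_\bbZ$ and that its Zariski closure $\bC$ in $\bH$ is
connected. Then $\bC$ is solvable and defined over $\bbQ$. Write
$C=\bC_\bbR=U_C\rtimes T_C$, where $U_C\leq U$ is the unipotent radical
and $T_C$ is a maximal torus. By iii) we may assume that $T_C\leq T$.
Since $\Lambda$ has infinite index,
$\dim U_C\leq\rank\Lambda<n$. Put $m=n-\dim U_C\geq 1$.

The determinants of the adjoint action of $\bC$ on the Lie algebras
$\lu$ of $U$ and $\lu_C$ of $U_C$ are characters defined over $\bbQ$.
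Such characters take only the values $\pm1$ on $\bC_\bbZ$. Since
$\Lambda$ is Zariski-dense and $\bC$ is connected, both are trivial.
Therefore $T_C$ acts on $\lu/\lu_C$ through a torus in $\mathrm{SL}_m$.
The kernel $T_1$ of this action thus satisfies
\[
 \dim T_C-\dim T_1\leq m-1 .
\]
Let $F\leq U$ be the group of fixed points of $T_1$, and
$\mathfrak{f}$ its Lie algebra. As $T_1$ acts reductively on $\lu$ and
trivially on $\lu/\lu_C$, we have $\lu=\lu_C+\mathfrak{f}$.

This implies $U=U_CF$. Indeed, by induction on the nilpotency class,
every element of $U$ has the form $u\exp(w)f$ with $u\in U_C$, $f\in F$
and $w$ central in $\lu$. Write $w=a+b$ with $a\in\lu_C$ and
$b\in\mathfrak{f}$. Then $[a,b]=0$, and so
$\exp(w)=\exp(a)\exp(b)$.

Hence every $C$-orbit on $X=U$ contains a point which is fixed by
$T_1$. Its dimension is at most
$\dim C-\dim T_1\leq(n-m)+(m-1)=n-1$.
\end{proof}

\subsection{Orbit relations}\label{relations}
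If a group $C$ acts on a space $Y$, we call
\[
 R_C(Y)=\{(cp,p)\mid c\in C,\ p\in Y\}\subset Y\times Y
\]
the \emph{orbit relation}. It carries the subspace topology.

Let $C$ be a Lie group. A classifying space for proper actions of $C$
is a $C$-CW-complex with compact stabilizers in which the fixed set of
every compact subgroup is weakly contractible. Any two of these spaces
are $C$-homotopy equivalent. If $C$ has finitely many components and
$K_C$ is a maximal compact subgroup, then $C/K_C$ is such a space, and
it is diffeomorphic to a Euclidean space. See \cite{Abels} and
\cite[\S 1, \S 4]{Lueck}.

\begin{lemma}\label{contractible}
Let $H$ be a real algebraic group, $K$ a maximal compact subgroup and
$C\leq H$ a Zariski-closed subgroup. Then $R_C(H/K)$ is contractible.
\end{lemma}
\begin{proof}
The action of $C$ on $H/K$ is smooth and proper, so $H/K$ is a
$C$-CW-complex \cite{Illman}. The fixed sets of compact subgroups of $H$
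are weakly contractible. Thus $H/K$ is a classifying space for proper
actions of $C$, and it is $C$-homotopy equivalent to $C/K_C$.

A $C$-map $\varphi\colon Y\to Y'$ induces the map
$\varphi\times\varphi\colon R_C(Y)\to R_C(Y')$, and a $C$-homotopy
induces a homotopy. Therefore $R_C(H/K)$ is homotopy equivalent to
$R_C(C/K_C)=C/K_C\times C/K_C$, which is contractible.
\end{proof}

\begin{lemma}\label{null}
Let a real algebraic group $C$ act smoothly on a manifold $X$ without
open orbits. Then $R_C(X)$ has measure zero in $X\times X$.
\end{lemma}
\begin{proof}
The set $R_C(X)$ is $\sigma$-compact, hence measurable. Its fibres over
the second factor are orbits. They are immersed submanifolds of positive
codimension, and Fubini's theorem applies.
\end{proof}

\section{Lower bounds}
Both theorems of the introduction follow from one statement.

\begin{theorem}\label{criterion}
Let a real algebraic group $H$ act smoothly on a contractible manifold
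$X$ of dimension $n$, so that a maximal compact subgroup $K\leq H$ has
a fixed point. Let\/ $\Gamma\leq H$ act freely and properly
discontinuously on $X$ with compact quotient $M$. Assume:
\begin{itemize}
\item[$(*)$] If $\Lambda\leq\Gamma$ is a subgroup such that
$\ac{\Lambda}$ has an open orbit on $X$, then the centralizer of
$\Lambda$ in $\Gamma$ is contained in $\FC(\Gamma)$.
\end{itemize}
Then $\TC_r(M)\geq rn-z(\Gamma)$.
\end{theorem}

We keep these hypotheses until the theorem is proved in
\S\ref{proofs}. They imply that $\Gamma$ is countable, torsion-free and
discrete in $H$. Put
\[
 \Phi=\FC(\Gamma),\qquad D=\ac{\Phi},\qquad z=z(\Gamma),\qquad d=rn-z .
\]
The group $D$ is abelian and is normalized by $\Gamma$. Let $\Gamma_0$
consist of the elements of $\Gamma$ which centralize $\Phi$ and
preserve the orientation of $X$. By Lemma \ref{fc} it has finite index,
and it centralizes $D$. We put
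\[
 G=\Gamma_0^{\,r},\qquad P=G\backslash X^r .
\]
So $P$ is a closed oriented aspherical manifold of dimension $rn$.

For a $\bbQ G$-module $\cM$ and a space $Y$ on which $G$ acts freely and
properly discontinuously, $H^*_G(Y;\cM)$ denotes the cohomology of
$G\backslash Y$ with the local coefficients defined by $\cM$. The same
notation is used for pairs.

\subsection{A cohomology class supported on a torus}\label{class}
The group $A=\Phi\cap\Gamma_0\cap D_0$ has finite index in $\Phi$. It
is free abelian of rank $z$ and central in $\Gamma_0$. Put
$V=A\otimes\bbR$. By choosing logarithms for a basis of $A$, we extend
the inclusion $A\to D_0$ to a homomorphism $V\to D_0$. Then $V$ acts on
$X$ and commutes with $\Gamma_0$. Consequently the compact torus
$V^r/A^r$ acts smoothly on $P$.

Let $\cM_0$ be the space of all functions $A\to\bbQ$. The group $A^r$
acts on it by translations through the last coordinate. In other words,
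$\cM_0$ is coinduced from the trivial module $\bbQ$ of the subgroup
$A^{r-1}\times 1$. Our coefficients will be the induced module
\[
 \cM=\bbQ G\otimes_{\bbQ A^r}\cM_0 .
\]
If $z=0$, this is just $\bbQ G$.

\begin{lemma}\label{support}
We have $H^d_G(X^r;\cM)\cong\bbQ$. For every $p\in X^r$, the
restriction map
\[
 H^d_G(X^r;\cM)\longrightarrow H^d_G(X^r\setminus GV^rp\,;\cM)
\]
is zero.
\end{lemma}
\begin{proof}
Poincar\'e duality for $G$ and $A^r$, and Shapiro's lemma
\cite[III.6]{Brown}, give
\begin{align*}
 H^d(G;\cM)&\cong H_z(G;\cM)\cong H_z(A^r;\cM_0)\\
 &\cong H^{(r-1)z}(A^r;\cM_0)\cong H^{(r-1)z}(A^{r-1};\bbQ)\cong\bbQ .
\end{align*}
The second isomorphism factors through $H_z(A^r;\cM)$. Hence the map
$H_z(A^r;\cM)\to H_z(G;\cM)$ is surjective.

The image $F$ of $GV^rp$ in $P$ is an orbit of a compact torus, and
thus a closed submanifold. The orbit map $V^r/A^r\to F\subset P$ induces
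the inclusion $A^r\to G$ on fundamental groups. It follows that
$H_z(F;\cM)\to H_z(P;\cM)$ is surjective. Lefschetz duality in a tubular
neighbourhood of $F$ identifies this map with
$H^d(P,P\setminus F;\cM)\to H^d(P;\cM)$. The claim follows from the
exact sequence of the pair.
\end{proof}

\begin{lemma}\label{acyclic}
Let $S\leq G\cap\Phi^r$ be a subgroup on which the projection to the
last coordinate is injective. Then $H^q(S;\cM)=0$ for all $q>0$.
\end{lemma}
\begin{proof}
The subgroup $S\cap A^r$ has finite index in $S$, and $\cM$ is a
rational vector space. By the transfer we may assume $S\leq A^r$. Since
$A^r$ is central in $G$, the $S$-module $\cM$ is a direct sum of copies
of $\cM_0$. Since $S$ acts freely on $A$, the $S$-module $\cM_0$ is
coinduced from the trivial subgroup, and has no cohomology in positive
degrees. Finally, $S$ is free abelian of finite rank, so its cohomology
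commutes with direct sums.
\end{proof}

\subsection{Small simplices}
For a non-empty finite set $s\subset\Gamma$, let $\Lambda(s)$ be the
group generated by $\Phi$ and the elements $x^{-1}y$ with $x,y\in s$.
Put $C(s)=\ac{\Lambda(s)}$. We call $s$ \emph{small} if $C(s)$ has no
open orbit on $X$. For $s'\subset s$ and $g_1,g_2\in\Gamma$ we have
\begin{equation}\label{functorial}
 C(s')\leq C(s),\qquad C(g_1sg_2^{-1})=g_2\,C(s)\,g_2^{-1}.
\end{equation}
Hence non-empty subsets and two-sided translates of small sets are
small.

Let $\Delta\leq\Gamma^r$ be the diagonal subgroup and
$\Omega=\Gamma^r/\Delta$. For $k\geq0$ let $J$ be the join of $k+1$
copies of $\Omega$. This is the $k$-dimensional simplicial complex with
vertex set $\{0,\dots,k\}\times\Omega$ whose simplices are the sets of
vertices with distinct first coordinates. The group $\Gamma^r$ acts on
$J$, and the stabilizer of a simplex fixes all its vertices. Define
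\[
 \pi\colon\Omega\to\Gamma,\qquad
 \pi\big((x_1,\dots,x_r)\Delta\big)=x_1x_2^{-1}.
\]
For $g=(g_1,\dots,g_r)$ we have
$\pi(g\omega)=g_1\pi(\omega)g_2^{-1}$. If $\sigma$ is a simplex of $J$,
let $s(\sigma)\subset\Gamma$ be the set of values of $\pi$ on its
vertices. We call $\sigma$ small if $s(\sigma)$ is small. By
\eqref{functorial}, the small simplices form a $G$-invariant subcomplex
$L\subset J$.

\begin{lemma}\label{large}
If $k<d$, then $H^d_G(J\times X^r,L\times X^r;\cM)=0$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a simplex which is not small, and let
$g=(g_1,\dots,g_r)$ lie in its stabilizer $G_\sigma$. Then
$g_1=xg_2x^{-1}$ for every $x\in s(\sigma)$. So $g_2$ commutes with
$x^{-1}y$ for all $x,y\in s(\sigma)$. As $g_2\in\Gamma_0$, it
centralizes $\Lambda(s(\sigma))$, and $(*)$ gives $g_2\in\Phi$. Since $g$
fixes an element of $\Omega$, all its coordinates are conjugate in
$\Gamma$. Therefore $g\in\Phi^r$, and $g_r=1$ implies $g=1$. By Lemma
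\ref{acyclic}, $H^q(G_\sigma;\cM)=0$ for $q>0$.

Now filter $J$ by the subcomplexes $J_i=L\cup J^{(i)}$, where $J^{(i)}$
is the $i$-skeleton and $J_{-1}=L$. Since $X^r$ is contractible,
\[
 H^d_G(J_i\times X^r,J_{i-1}\times X^r;\cM)\cong
 \prod_\sigma H^{d-i}(G_\sigma;\cM).
\]
Here $\sigma$ runs through representatives for the $G$-orbits of
$i$-simplices outside $L$. For $i\leq k<d$ the product vanishes. The
exact sequences of the filtration finish the proof.
\end{proof}

The next proposition is the main step. It shows that the small simplices
can be moved off one of the tori in Lemma \ref{support}.

\begin{proposition}\label{small}
There exist a point $p\in X^r$ and a $G$-equivariant continuous map
\[
 \psi\colon L\times X^r\longrightarrow X^r\setminus GV^rp .
\]
\end{proposition}
\begin{proof}
For an $H$-space $Y$ and a non-empty finite set $s\subset\Gamma$, put
\[
 Y[s]=\{(xcq,q)\mid c\in C(s),\ q\in Y\}\times Y^{r-2}\subset Y^r ,
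\]
where $x$ is any element of $s$. This does not depend on $x$, because
$x^{-1}y\in C(s)$ for $x,y\in s$. The set $Y[s]$ is the image of
$R_{C(s)}(Y)\times Y^{r-2}$ under $(x,1,\dots,1)$. From
\eqref{functorial} we obtain, for $s'\subset s$ and $g\in\Gamma^r$,
\begin{equation}\label{carrier}
 Y[s']\subset Y[s],\qquad g\cdot Y[s]=Y[g_1sg_2^{-1}].
\end{equation}
Moreover $Y[s]$ is invariant under $D^r$, since $D\leq C(s)$ and $x$
normalizes $D$.

We first take $Y=H/K$. By Lemma \ref{contractible}, all sets $Y[s]$ are
contractible. Lift a triangulation of $P$ to $X^r$. Then $L\times X^r$ is
a CW-complex with cells $\sigma\times e$, which are permuted freely by
$G$. We construct a $G$-map $\psi'\colon L\times X^r\to Y^r$ with
\[
 \psi'(\sigma\times X^r)\subset Y[s(\sigma)]
 \quad\text{for every simplex $\sigma$ of $L$},
\]
by induction on the dimension of the cells. Choose one cell
$\sigma\times e$ from each orbit. By the first part of \eqref{carrier},
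its boundary has already been mapped into the contractible set
$Y[s(\sigma)]$. We extend over the cell inside this set, and then over
its orbit by equivariance. The second part of \eqref{carrier} shows that
the required inclusions hold on the whole orbit.

A fixed point of $K$ on $X$ defines an $H$-map $H/K\to X$. Let $\psi$ be
the composition of $\psi'$ with the resulting map $Y^r\to X^r$. The
image of $\psi$ is contained in
\[
 N=\bigcup_{s\ \mathrm{small}}X[s].
\]
This is a countable union, and each term has measure zero by Lemma
\ref{null}. So there exists $p\in X^r\setminus N$. The set $N$ is
invariant under $G$ and $D^r$, and $V$ acts through $D$. Hence $N$ is
disjoint from $GV^rp$.
\end{proof}

\subsection{Proof of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that $k=\TC_r(M)<d$. By Proposition \ref{join} there is a
$G$-map $f\colon X^r\to J$. Thus the projection
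$\rho\colon J\times X^r\to X^r$ has the equivariant section
$(f,\mathrm{id})$, and
\[
 \rho^*\colon H^d_G(X^r;\cM)\to H^d_G(J\times X^r;\cM)
\]
is injective. By Lemma \ref{large}, the restriction from $J\times X^r$ to
$L\times X^r$ is also injective in degree $d$. So the projection
$\rho_L\colon L\times X^r\to X^r$ induces an injective map on
$H^d_G(\,\cdot\,;\cM)$.

On the other hand, $L\times X^r$ is a free $G$-CW-complex and $X^r$ is
contractible. Therefore $\rho_L$ is $G$-homotopic, as a map into $X^r$,
to the map $\psi$ of Proposition \ref{small}. By Lemma \ref{support},
$\rho_L^*$ is zero in degree $d$. This contradicts
$H^d_G(X^r;\cM)\cong\bbQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By homotopy invariance we may replace $M$ with the manifold
$M_\Gamma=\Gamma\backslash X$ of Theorem \ref{hull}. A compact subgroup
of $H$ is Zariski-closed and consists of semisimple elements. So it is
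conjugate into $T$ and has a fixed point on $X=H/T$.

If $\ac{\Lambda}$ has an open orbit, then $\Lambda$ has finite index in
$\Gamma$, by Proposition \ref{noopen}. Every element of $\Gamma$ which
centralizes $\Lambda$ then lies in $\FC(\Gamma)$. Thus $(*)$ holds, and
Theorem \ref{criterion} gives the lower bound. Under the additional
assumptions, Proposition \ref{upper} provides the same number as an
upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattices}]
Put $X=H/K$ and choose an $H$-invariant Riemannian metric. We verify
$(*)$. Since $H$ acts properly, all orbits of $\ac{\Lambda}$ are closed.
If one of them is open, then $\ac{\Lambda}$ is transitive on $X$. An
element $g\in\Gamma$ which centralizes $\Lambda$ also centralizes
$\ac{\Lambda}$, so it moves all points of $X$ by the same distance.
Hence all conjugates of $g$ in $\Gamma$ move a fixed base point by this
distance. By proper discontinuity there are only finitely many of them,
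that is, $g\in\FC(\Gamma)$.
\end{proof}

\section{Applications}

\subsection{Nilmanifolds and solvmanifolds}

\begin{proof}[Proof of Corollary \ref{nil}]
In both cases $\Gamma$ is a lattice in a solvable Lie group with
bijective exponential map. (For nilpotent $\Gamma$ this is Malcev's
theorem.) So $\Gamma$ is torsion-free polycyclic, and roots in $\Gamma$
are unique. If $g$ commutes with $x^m$ for some $m\geq1$, then
$(gxg^{-1})^m=x^m$, and therefore $g$ commutes with $x$. This shows both
that $\FC(\Gamma)=\Z(\Gamma)$ and that $\Gamma/\Z(\Gamma)$ is
torsion-free. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{covers}]
If $z(\Gamma)=0$, then $\FC(\Gamma)$ is trivial and the condition for
equality in Theorem \ref{main} holds. In general, the virtually
polycyclic group $\Gamma/\FC(\Gamma)$ is virtually torsion-free. Choose a
subgroup $\Gamma_1\leq\Gamma$ of finite index which centralizes
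$\FC(\Gamma)$ and has torsion-free image in this quotient. Every
subgroup $\Gamma'\leq\Gamma$ of finite index satisfies
$\FC(\Gamma')=\Gamma'\cap\FC(\Gamma)$. Hence
$\TC_r(\Gamma')\geq rn-z(\Gamma)$, with equality if
$\Gamma'\leq\Gamma_1$.
\end{proof}

For nilpotent groups, Corollary \ref{nil} answers Farber's question in
terms of cohomological dimension:
\[
 \TC_r(\Gamma)=(r-1)\,\cd\Gamma+\cd\big(\Gamma/\Z(\Gamma)\big).
\]
Neither summand increases on passing to a subgroup or to a torsion-free
quotient, and both are additive for direct products. We conclude:

\begin{corollary}
On finitely generated torsion-free nilpotent groups, $\TC_r$ is additive
for direct products, and it does not increase on passing to subgroups or
to torsion-free quotients.
\end{corollary}

\paragraph{Examples}
The Heisenberg manifold of dimension $2m+1$ has complexity
$\TC_r=r(2m+1)-1$. The group of upper unitriangular integral matrices of
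size $m\geq2$ has $\TC_r=r\binom{m}{2}-1$. If
$B\in\mathrm{GL}_m(\bbZ)$ has no root of unity as an eigenvalue, then
$\bbZ^m\rtimes_B\bbZ$ has trivial FC-centre, and the corresponding torus
bundle has $\TC_r=r(m+1)$. In dimension three and for $r=2$, we obtain
the value $5$ for the non-toral nilmanifolds and $6$ for the mapping
tori of hyperbolic automorphisms of the two-torus.

\subsection{Locally symmetric spaces}

\begin{proof}[Proof of Corollary \ref{symmetric}]
Let $\mathfrak{g}$ be the Lie algebra of the isometry group of the
universal cover. Then $M=\Gamma\backslash H/K$, where $H$ is the real
algebraic group $\mathrm{Aut}(\mathfrak{g})$ and $\Gamma$ is a
torsion-free cocompact lattice. An element of $\FC(\Gamma)$ centralizes a
lattice in $H_0$. By the Borel density theorem
\cite[Chapter V]{Raghunathan} it centralizes $H_0$, so it is the trivial
automorphism of $\mathfrak{g}$. Thus $z(\Gamma)=0$. Theorem
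\ref{lattices} gives $\TC_r(M)\geq rn$, and Proposition \ref{upper}
gives the opposite inequality.
\end{proof}

\appendix

\section{Motion planners on aspherical manifolds}\label{app}
The results of this appendix are known, see \cite{FGLO,FO,Grant}. Let
$M=\Gamma\backslash X$ be a closed smooth manifold of dimension $n$ with
contractible universal cover $X$. As before, $\Delta\leq\Gamma^r$ is the
diagonal subgroup.

\subsection{Sections of a covering}

\begin{lemma}\label{covering}
An open set $O\subset M^r$ carries a motion planner if and only if the
covering $\Delta\backslash X^r\to M^r$ has a continuous section over
$O$.
\end{lemma}
\begin{proof}
Given a motion planner, lift each of its paths to $X$ and evaluate the
lift at the $r$ prescribed times. The result is well defined modulo
$\Delta$, and this gives a section.

Conversely, $\Gamma$ acts freely on $X^r$ through $\Delta$, and $X$ is
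contractible. So the $r$ coordinate projections $X^r\to X$ are
$\Gamma$-homotopic. Concatenating homotopies between consecutive
projections, we assign continuously to each point of
$\Delta\backslash X^r$ a path in $M$ through the images of its
coordinates. Composing with a section over $O$ gives a motion planner.
\end{proof}

\begin{proposition}\label{join}
If\/ $\TC_r(M)\leq k$, then there is a $\Gamma^r$-equivariant continuous
map from $X^r$ to the join $J$ of $k+1$ copies of\/ $\Gamma^r/\Delta$.
\end{proposition}
\begin{proof}
Let $O_0,\dots,O_k$ be an open cover of $M^r$ with sections as in Lemma
\ref{covering}. If $p\in X^r$ lies over $O_i$, then the $i$-th section
takes the value $\Delta g^{-1}p$ at the image of $p$, for a unique coset
$\omega_i(p)=g\Delta$. The function $\omega_i$ is locally constant and
equivariant. Let $\varphi_0,\dots,\varphi_k$ be the lift to $X^r$ of a
partition of unity with supports in the sets $O_i$. Then
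$p\mapsto\sum_i\varphi_i(p)\cdot(i,\omega_i(p))$ is equivariant. Near
each point it takes values in a single simplex, so it is continuous.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{upper}
We have $\TC_r(M)\leq rn$. If\/ $\Gamma$ is virtually polycyclic and $Z$
is a central subgroup with $\Gamma/Z$ torsion-free, then
$\TC_r(M)\leq rn-\rank Z$.
\end{proposition}
\begin{proof}
A closed connected manifold of dimension $m$ is covered by $m+1$ open
sets whose inclusions are null-homotopic. Applied to $M^r$, this proves
the first claim, by Lemma \ref{covering}.

For the second claim, let $\Delta_Z\leq\Delta$ be the diagonal copy of
$Z$, and put $W=\Gamma^r/\Delta_Z$. This group is an extension of
$(\Gamma/Z)^r$ by $Z^{r-1}$. So it is torsion-free and virtually
polycyclic of rank $m=rn-\rank Z$. By Theorem \ref{hull} it is the
fundamental group of a closed aspherical manifold $M_W$ of dimension
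$m$. Choose a map $M^r\to M_W$ which induces the projection
$\Gamma^r\to W$, and pull back a cover of $M_W$ by $m+1$ open sets as
above. The fundamental group of each component of each preimage maps
into the normal subgroup $\Delta_Z\leq\Delta$. Hence the covering of
Lemma \ref{covering} has a section over each preimage.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abels} H.\ Abels, A universal proper $G$-space,
Math.\ Z.\ 159 (1978), 143--158.

\bibitem{Baues} O.\ Baues, Infra-solvmanifolds and rigidity of subgroups
in solvable linear algebraic groups, Topology 43 (2004), 903--924.

\bibitem{Brown} K.S.\ Brown, Cohomology of groups, Graduate Texts in
Mathematics 87, Springer-Verlag, 1982.

\bibitem{CV} D.C.\ Cohen, L.\ Vandembroucq, Topological complexity of the
Klein bottle, J.\ Appl.\ Comput.\ Topol.\ 1 (2017), 199--213.

\bibitem{Dranishnikov} A.\ Dranishnikov, On topological complexity of
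hyperbolic groups, Proc.\ Amer.\ Math.\ Soc.\ 148 (2020), 4547--4556.

\bibitem{EFMO} A.\ Espinosa Baro, M.\ Farber, S.\ Mescher, J.\ Oprea,
Sequential topological complexity of aspherical spaces and sectional
categories of subgroup inclusions, Math.\ Ann.\ 391 (2025).

\bibitem{Farber1} M.\ Farber, Topological complexity of motion planning,
Discrete Comput.\ Geom.\ 29 (2003), 211--221.

\bibitem{Farber2} M.\ Farber, Topology of robot motion planning, in:
Morse theoretic methods in nonlinear analysis and in symplectic topology,
Springer, 2006, 185--230.

\bibitem{FGLO} M.\ Farber, M.\ Grant, G.\ Lupton, J.\ Oprea, Bredon
cohomology and robot motion planning, Algebr.\ Geom.\ Topol.\ 19 (2019),
2023--2059.

\bibitem{FM} M.\ Farber, S.\ Mescher, On the topological complexity of
aspherical spaces, J.\ Topol.\ Anal.\ 12 (2020), 293--319.

\bibitem{FO} M.\ Farber, J.\ Oprea, Higher topological complexity of
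aspherical spaces, Topology Appl.\ 258 (2019), 142--160.

\bibitem{GH} W.M.\ Goldman, M.W.\ Hirsch, Affine manifolds and orbits of
algebraic groups, Trans.\ Amer.\ Math.\ Soc.\ 295 (1986), 175--198.

\bibitem{Grant} M.\ Grant, Topological complexity, fibrations and
symmetry, Topology Appl.\ 159 (2012), 88--97.

\bibitem{GLO} M.\ Grant, G.\ Lupton, J.\ Oprea, New lower bounds for the
topological complexity of aspherical spaces, Topology Appl.\ 189 (2015),
78--91.

\bibitem{HL} S.\ Hughes, K.\ Li, Higher topological complexity of
hyperbolic groups, J.\ Appl.\ Comput.\ Topol.\ 6 (2022), 323--329.

\bibitem{Illman} S.\ Illman, Existence and uniqueness of equivariant
triangulations of smooth proper $G$-manifolds with some applications to
equivariant Whitehead torsion, J.\ Reine Angew.\ Math.\ 524 (2000),
129--183.

\bibitem{Li} K.\ Li, On the topological complexity of toral relatively
hyperbolic groups, Proc.\ Amer.\ Math.\ Soc.\ 150 (2022), 967--974.

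\bibitem{Lueck} W.\ L\"uck, Survey on classifying spaces for families of
subgroups, in: Infinite groups: geometric, combinatorial and dynamical
aspects, Progr.\ Math.\ 248, Birkh\"auser, 2005, 269--322.

\bibitem{Mostow} G.D.\ Mostow, Representative functions on discrete
groups and solvable arithmetic subgroups, Amer.\ J.\ Math.\ 92 (1970),
1--32.

\bibitem{Raghunathan} M.S.\ Raghunathan, Discrete subgroups of Lie
groups, Springer-Verlag, 1972.

\bibitem{Robinson} D.J.S.\ Robinson, A course in the theory of groups,
second edition, Graduate Texts in Mathematics 80, Springer-Verlag, 1996.

\bibitem{Rudyak} Yu.B.\ Rudyak, On higher analogs of topological
complexity, Topology Appl.\ 157 (2010), 916--920.

\end{thebibliography}
\end{document}
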